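# Jets alone: can an inverse cascade end in a unidirectional flow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional turbulence in a periodic rectangle show that the jets produced by an inverse cascade are accompanied by vortices of comparable speed. That evidence covers a few aspect ratios at finite friction, while quasi-linear theory predicts that the energy outside the jets vanishes as a power of the friction. We prove from the Navier–Stokes equation, without closure, that this energy vanishes more slowly than any power, if at all. The result holds for every aspect ratio, every fixed ratio of viscosity to friction, and every smooth white-in-time force that acts on all Fourier modes, however weakly. For small-scale forcing, which may be strictly band-limited, we also show why the quasi-linear description fails. It obeys an infinite family of exact sum rules, which make the distribution of the jet velocity Gaussian when fluctuations are weak. A regular profile with that distribution is unstable at all large wavenumbers, so no box is narrow enough to stabilize it.

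***Introduction.*** In two dimensions, energy injected at small scales moves to large ones and, if friction is weak, accumulates in a flow that fills the domain. In a periodic rectangle the simplest candidate is a pair of jets along the short side. It is the gravest Fourier mode, and it is also selected by equilibrium statistical mechanics [1]. Frishman, Laurie and Falkovich [2] found numerically that this state is not realized: vortices as fast as the jets persist. Their runs cover five aspect ratios and values of the friction parameter $\delta=\alpha L^{2/3}\epsilon^{-1/3}$ down to $1.67\times10^{-3}$. Here $\alpha$ is the friction rate, $L$ the box size and $\epsilon$ the energy input. Transitions between jets and vortices were later simulated in [3].

Whether the departure from a unidirectional flow survives as $\delta\to0$ cannot be decided by simulation. The kinetic theory of jets [4] assumes a stable profile and gives fluctuations of relative energy $\delta^{3/2}$. For small-scale forcing it leads to a momentum flux $\epsilon/U'$ [5], where $U(y)$ is the mean velocity, and to a profile that diverges on the jet axes [6,7]. A recent review is [8]. These derivations are formal and do not apply near the axes.

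Rigorous results address other questions. Kuksin showed that stationary measures have inviscid limits, under which the energy and other invariants have densities [9]. Such limits have bounded vorticity, and might be concentrated on simple steady flows [10]. A passive scalar in a prescribed shear does become independent of the streamwise coordinate in this limit [11]. Condensation bounds are available for a truncated model [12]. The closest work [13] uses the instability of sinusoidal shears to prove non-uniqueness of the stationary state when a single Fourier shell is forced. To our knowledge, none of these results prevents the energy outside the jets from vanishing as a power of $\delta$.

Here we exclude every such power, for every aspect ratio, when all modes are forced. The proof uses an inviscid invariant whose unidirectional critical points are all unstable. If the flow stayed unidirectional, the noise would bring it close to one of them, and it could not remain there. We then consider the limit of small-scale forcing within the quasi-linear closure. There the inverse cascade itself drives the jets to an unstable profile.

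***Jets and the rest of the flow.*** We measure lengths in units of $L/2\pi$ and velocities in units of $\sqrt{\epsilon/\alpha}$. The box is $2\pi l\times2\pi$, and the total momentum is zero. Angular brackets denote the spatial mean and $\mathbb E$ the ensemble mean. The $L^r$ norm is $\|\cdot\|_r$, with the index omitted for $r=2$. The vorticity $\omega=-\nabla^2\psi$ of the velocity $\mathbf v=(\partial_y\psi,-\partial_x\psi)$ obeys

$$
d\omega+\mathbf v\cdot\nabla\omega\,dt=-\gamma(1-\kappa\nabla^2)\omega\,dt+a\sqrt{2\gamma}\sum_q|q|\sqrt{\epsilon_q}\,e_q\,d\beta_q .\tag{1}
$$

Here $\gamma=\delta^{3/2}/2\pi$ and $\kappa=4\pi^2\nu/\alpha L^2$, with $\nu$ the viscosity. The $e_q$ are the real orthonormal Fourier modes and the $\beta_q$ are independent Brownian motions. The spectrum $\epsilon_q$ decays faster than any power, with $\sum\epsilon_q=1$ and $K^2=\sum\epsilon_q|q|^2$. In our units $a=1$; other values will be used in the proof.

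It is standard [9] that stationary states exist, are smooth, have $\mathbb E\|\omega\|^4$ bounded uniformly in $\gamma$, and satisfy

$$
\mathbb E(\|\mathbf v\|^2+\kappa\|\omega\|^2)=a^2,\qquad \mathbb E(\|\omega\|^2+\kappa\|\nabla\omega\|^2)=a^2K^2.\tag{2}
$$

Write $\mathbf v=U(y,t)\hat x+\mathbf w$, where $U$ is the instantaneous average over $x$. Wandering of the jets in $y$ therefore does not contribute to $\mathbf w$.

**Theorem 1.** *Let $a=1$. Fix $l>0$, $\kappa>0$ and a spectrum with all $\epsilon_q>0$. For every $b>0$, every stationary state with sufficiently small $\gamma$ satisfies $\mathbb E\|\mathbf w\|^2>\gamma^b$. In dimensional terms,*

$$
\mathbb E\langle|\mathbf w|^2\rangle=\frac{\epsilon}{\alpha}\,\delta^{\,o(1)}\qquad(\delta\to0).\tag{3}
$$

Thus $\mathbf w$ has the same scaling exponent as the condensate. Both the kinetic estimate $(\epsilon/\alpha)\delta^{3/2}$ and the cascade estimate $(\epsilon L)^{2/3}=(\epsilon/\alpha)\delta$ are excluded. A narrow-band force with an arbitrarily weak broadband background satisfies the hypothesis.

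To prove the theorem, suppose that for some $0<b\le1$ there is a sequence of stationary states with

$$
\gamma\to0,\qquad \mathbb E\|\mathbf w\|^2\le\gamma^b.\tag{4}
$$

The field $a\mathbf v(at)$ solves (1) with noise amplitude $a$ and with $a\gamma$ in place of $\gamma$. Hence a sequence (4) exists for every $a\le1$, and we may choose $a$ last.

We use the inviscid stability problem in Howard's form [14]. A profile $U$ has a mode $e^{ik(x-ct)}$ with growth rate $k\,\mathrm{Im}\,c>0$ when

$$
F'=\frac{P}{(U-c)^2},\qquad P'=k^2(U-c)^2F\tag{5}
$$

has a nonzero periodic solution. The trace of the monodromy matrix is analytic and nonconstant for $\mathrm{Im}\,c>0$, and it depends continuously on $U\in L^2$. By Hurwitz's theorem, *unstable eigenvalues persist under small $L^2$ changes of the profile.*

Fix an odd integer $m>1+2/l^2$. Let $g$ be a smooth odd function with $g'\ge1$, equal to $s+s^m$ for $|s|\le3$ and linear for large $|s|$. Define $f$ by $f'=g^{-1}$ and $f(0)=0$, so that $0<c_0\le f''\le1$. The Euler equation conserves

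$$
H(\omega)=\langle f(\omega)\rangle-\ln\|\mathbf v\|^2 .
$$

We call a nonzero unidirectional flow with vorticity $\Omega(y)$ and streamfunction $\Psi(y)$ a *critical jet* if it is a critical point of $H$:

$$
f'(\Omega)-\lambda\Psi=\text{const},\qquad \lambda=2/\|\mathbf v\|^2.\tag{6}
$$

The following three lemmas are proved in the Supplementary.

**Lemma 1.** *Every critical jet is unstable at the wavenumber $k=1/l$.*

**Lemma 2.** *Assume (4). There are a constant $C_0$ and a set $\mathcal K$ of critical jets, compact in every $C^r$, both independent of $a$, with the following property. Put $D=\min_{\Omega\in\mathcal K}\|\nabla(\omega-\Omega)\|$. For each $a$ there is a number $H_1$ such that the bounded weight $\chi=(H_1-H)_+^2$ satisfies, along a subsequence,*

$$
\liminf\mathbb E\chi>0,\qquad \mathbb E(\chi D^2)\le C_0a^2\,\mathbb E\chi .
$$

Let $\sigma(\Omega)$ be the supremum of the growth rates of a jet; it is at most $\frac12\max|\Omega|$ by the energy estimate. By Lemma 1, persistence and compactness, $\sigma\ge\sigma_0>0$ on $\mathcal K$. We follow the flow for the time

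$$
T=\sigma_0^{-1}\ln(1/\gamma).
$$

**Lemma 3.** *Assume (4), and put $U_0=U(\cdot,0)$ and $\rho=\gamma^{b/17}$. With probability tending to one,*

$$
\sup_{t\le T}\|\mathbf v(t)-U_0\hat x\|_4\le\rho .\tag{7}
$$

*Moreover, for each $\Omega_*\in\mathcal K$ there is $\theta>0$, independent of $a$, such that the following event has probability tending to zero:*

$$
\|\nabla(\omega(0)-\Omega_*)\|+\frac1T\int_0^T\|\nabla(\omega(t)-\Omega_*)\|\,dt\le\theta .\tag{8}
$$

*Proof of Theorem 1.* Reweight the probability by the bounded density $\chi(0)/\mathbb E\chi$. Since $\gamma T\to0$, Itô's formula (S2) and the bounds (2) show that $\sup_{t\le T}|\chi(t)^{3/2}-\chi(0)^{3/2}|\to0$ in probability. Therefore $\chi(t)\ge\chi(0)/2$ on $[0,T]$ with reweighted probability tending to one. Stationarity, Lemma 2 and Chebyshev's inequality now give

$$
D(0)^2+\frac1T\int_0^TD(t)^2dt\le12C_0a^2
$$

with reweighted probability at least $1/2$. The true probability of this event, together with (7), thus stays bounded away from zero.

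On this event, let $\Omega(t)\in\mathcal K$ attain the minimum in $D(t)$. By (7),

$$
\|\Omega(t)-\Omega(0)\|_{H^{-1}}\le C\,[D(t)+D(0)+\rho].
$$

Since $\mathcal K$ is bounded in $H^3$, interpolation bounds the $H^1$ norm of this difference by $C[D(t)+D(0)+\rho]^{1/2}$. The left side of (8), with $\Omega(0)$ in place of $\Omega_*$, is then at most $C\sqrt a+o(1)$, where $C$ does not depend on $a$.

Cover $\mathcal K$ by finitely many balls with centers $\Omega_*$ and radii $\theta(\Omega_*)/4$ in the norm $\|\nabla\cdot\|$. For small enough $a$, our event implies (8) for one of the centers. This contradicts Lemma 3. ∎

***Small-scale forcing: mean flow and fluctuations.*** The above proof relies on random forcing of the jets themselves. We now remove that forcing and ask what profile the cascade selects. We work in the quasi-linear closure [4,15], with friction as the only dissipation, as in [6]:

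$$
\gamma U=\mathbb EJ,\qquad J=-\partial_y\overline{w_xw_y},\tag{9}
$$

$$
d\mathbf w=-\Pi(U\partial_x\mathbf w+U'w_y\hat x)\,dt-\gamma\mathbf w\,dt+\sqrt{2\gamma}\sum_{q_x\ne0}\sqrt{\epsilon_q}\,\mathbf e_q\,d\beta_q .\tag{10}
$$

The bar is the average over $x$, $\Pi$ projects on divergence-free fields, and $\mathbf e_q$ is the unit-norm velocity field with vorticity $|q|e_q$. The spectrum, still normalized to unity, may be band-limited. A steady state consists of a smooth deterministic $U$ with no mode growing faster than $\gamma$, and a stationary $\mathbf w$ of finite mean enstrophy. The enstrophy balance gives $\|U'\|\le K$.

We call a profile *regular* in either of two cases. In the first, it is bounded above. In the second, for large $\Lambda$ the set $\{U>\Lambda\}$ consists of intervals $(y_i-\ell_i^-,\,y_i+\ell_i^+)$ around finitely many fixed tips $y_i$, and the ratios of the widths $\ell_i^\pm(\Lambda)$ have finite nonzero limits as $\Lambda\to\infty$. Any array of identical, mirror-symmetric, single-humped jets is regular.

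**Theorem 2.** *Fix $l>0$. Consider steady states of (9), (10) with $\gamma\to0$, with $\sum_{|q|\le R}\epsilon_q\to0$ for every $R$, and with $U\to U_\infty$ in $L^2$.*

*(i) If $K^2\,\mathbb E\|\mathbf w\|^2$ is bounded, then $U_\infty(y)$, at a uniformly chosen point $y$, has the standard Gaussian distribution.*

*(ii) If $U_\infty$ is regular, then $K^2\,\mathbb E\|\mathbf w\|^2\to\infty$, however fast $\gamma$ tends to zero.*

Kinetic theory has $\mathbb E\|\mathbf w\|^2\to0$ as $\gamma\to0$ at fixed $K$. Part (ii) shows that this is incompatible with convergence to regular jets as the forcing scale shrinks.

The proof starts from an identity. For real $c>\max U$, put $B=c-U$ and $S=\Pi B^2\Pi$. This operator is positive on divergence-free fields and commutes with $\partial_x$. Without force and friction, (10) reads

$$
\partial_t\mathbf w=-c\,\partial_x\mathbf w+\Pi\mathbf N,\qquad \mathbf N=B\,\partial_x\mathbf w+B'w_y\hat x .
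$$

The field $\mathbf N/B^2$ is divergence-free, because its two parts have divergences $\mp B'\partial_xw_y/B^2$. Hence $S^{-1}\Pi\mathbf N=\mathbf N/B^2$, and

$$
\frac{d}{dt}\,\frac12\langle\mathbf w\cdot S^{-1}\mathbf w\rangle=\Big\langle\frac{B'w_xw_y}{B^2}\Big\rangle=-\Big\langle\frac{J}{c-U}\Big\rangle .\tag{11}
$$

Expand $S^{-1}=\sum_{n\ge1}c^{-n-1}Q_n$, where

$$
Q_0=0,\quad Q_1=1,\quad Q_{n+1}=2\Pi UQ_n-\Pi U^2Q_{n-1}.
$$

Restoring force and friction, averaging, and using (9), we obtain the exact sum rules

$$
\langle U^{n+1}\rangle+\mathbb E\langle\mathbf w\cdot Q_n\mathbf w\rangle=\sum_q\epsilon_q\langle\mathbf e_q\cdot Q_n\mathbf e_q\rangle,\qquad n\ge1.\tag{12}
$$

The first is the energy balance. The others are related to the pseudomomentum and pseudoenergy of shear flows [16]. They retain the pressure, contain no derivative of $U$, and hold whether or not $U'$ vanishes somewhere.

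*Proof of (i).* Write $M_n=\langle U^n\rangle$. Each term of $Q_n$ contains $n-1$ factors of $U$, and $\Pi$ is bounded on $L^r$ for $1<r<\infty$. Hölder's inequality therefore gives

$$
|\langle\mathbf e_q\cdot Q_n\mathbf e_q\rangle|\le C_n\|U\|_{n+1}^{n-1},\qquad|\langle\mathbf w\cdot Q_n\mathbf w\rangle|\le C_n\|U\|_\infty^{n-1}\|\mathbf w\|^2 .\tag{13}
$$

Let $n$ be odd. Integrating the derivative of $|U|^{(n+3)/2}$ from a zero of $U$ gives $\|U\|_\infty^{n+3}\le C_nK^2M_{n+1}$. By hypothesis, then,

$$
\|U\|_\infty^{n-1}\,\mathbb E\|\mathbf w\|^2\le C_nK^{-8/(n+3)}M_{n+1}^{(n-1)/(n+3)} .
$$

Both estimates are sublinear in $M_{n+1}$, so (12) bounds every even moment, and $U\to U_\infty$ in every $L^r$ with $r<\infty$. Since $K\to\infty$, the second term of (12) tends to zero for odd $n$. It does so for even $n$ as well, because $\|U\|_\infty^{n-1}\le1+\|U\|_\infty^n$.

If $U$ is a trigonometric polynomial, only wave vectors within a bounded distance of $\pm q$ occur in $Q_n\mathbf e_q$. On these, $\Pi$ approaches the projection on the direction of $\mathbf e_q$ as $|q|\to\infty$. The recursion then gives $\langle\mathbf e_q\cdot Q_n\mathbf e_q\rangle\to nM_{n-1}$. The multilinear form of the first bound in (13) is uniform in $q$, so this limit extends to our sequence by approximation.

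The moments of $U_\infty$ thus obey

$$
M_{n+1}=nM_{n-1},\qquad M_0=1,\quad M_1=0 .
$$

These relations determine the standard Gaussian distribution. ∎

The flatness of the profile is therefore $3$, whereas the gravest mode has flatness $3/2$. For two symmetric jets, (i) gives the inverse error function profile, which solves the local equation of [6,7]. The Gaussian law requires no assumption on the shape or number of the jets.

**Lemma 4.** *A regular profile with the standard Gaussian distribution is unstable at every sufficiently large $k$, with growth rate at least $\mathrm{const}\cdot k/\sqrt{\ln k}$.*

The proof is in the Supplementary. A sharp jet carries a wave that lags behind its tip. At the critical layers of this wave the curvature has the sign opposite to that at the tip, so the resonance amplifies the wave. This is a known mechanism of shear instability [17].

*Proof of (ii).* Otherwise $K^2\,\mathbb E\|\mathbf w\|^2$ is bounded along a subsequence. By (i) and Lemma 4, $U_\infty$ is unstable at some multiple of $1/l$. By persistence, the profiles $U$ have a growth rate bounded away from zero, which eventually exceeds $\gamma$. ∎

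In summary, the strong departure from unidirectional flow observed in [2] has a rigorous counterpart at every aspect ratio and at arbitrarily small friction. When all modes are forced, the mean energy outside the jets has the same exponent in $\delta$ as the condensate. When only small scales are forced, weak quasi-linear fluctuations cannot sustain stable regular jets.

Several questions remain open. We have not replaced $\delta^{o(1)}$ in (3) by a constant, nor shown that $\mathbf w$ takes the form of coherent vortices. The proof of Theorem 1 uses rare, energetic excursions, so it does not describe a typical snapshot or say how small $\delta$ must be. It also does not cover hyperviscosity or strictly band-limited forcing. Theorem 2 allows such forcing, but only within the closure, and part (ii) leaves out irregular profiles.

## Supplementary

***Instability of critical jets (Lemma 1).*** The argument is a version of the Tollmien–Lin criterion [18], which we prove directly.

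Put $s=f'(\Omega)$. By (6), $-s''=\lambda g(s)$, which describes an oscillator in an even convex potential. The graph of $s$ consists of $2n$ congruent arches of alternating sign, each symmetric about its midpoint. Since $g(s)/s\ge1$, Sturm comparison gives $n^2\ge\lambda$.

Multiplying (6) by $\Omega$ gives $\langle s\,g(s)\rangle=2$. Since $|s|$ is concave on each arch, $\max s^2\le3\langle s^2\rangle\le6$, so $g(s)=s+s^m$ throughout. Then $\langle s^2\rangle+\langle s^{m+1}\rangle=2$, and Jensen's inequality gives $\langle s^{m+1}\rangle\ge1$. The bound on $s$ also bounds $\lambda$ from below. Hence the critical jets with $\lambda$ at most a given number form a compact set in every $C^r$.

The velocity $U=s'/\lambda$ satisfies $-U''=VU$, where $V=\lambda g'(s)$. Using $2\lambda=\langle s'^2\rangle\ge\langle s^2\rangle$ and $k=1/l$, we find

$$
\langle s'^2-Vs^2\rangle=-\lambda(m-1)\langle s^{m+1}\rangle\le-\tfrac{m-1}{2}\langle s^2\rangle<-k^2\langle s^2\rangle .\tag{S1}
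$$

Consider $-\partial_y^2-V$ on one arch $[y_0,y_1]$ with Neumann conditions. The function $U$ is a zero mode with one node, so the second eigenvalue is zero. By (S1), the first lies below $-k^2$.

Solve the Rayleigh equation with $c=i\tau$,

$$
\phi''=\Big(k^2-\frac{VU}{U-i\tau}\Big)\phi,\qquad\phi(y_0)=1,\quad\phi'(y_0)=0 .
$$

Reflection about the midpoint conjugates the coefficient and leaves the transfer-matrix entry $\phi'(y_1)$ unchanged. This entry is therefore real. It is positive for large $\tau$. As $\tau\to0$ it tends, by dominated convergence, to its value for the coefficient $k^2-V$. That value is negative, because exactly one Neumann eigenvalue lies below $-k^2$.

Hence $\phi'(y_1)=0$ for some $\tau>0$. The profile $U$ is even about $y_0$ and $y_1$, so even reflection extends $\phi$ to a periodic mode, and $F=\phi/(U-c)$ solves (5). ∎

***Selection of a critical jet (Lemma 2).*** We localize the balance of an invariant near one of its levels, an idea due to Kuksin [9]. Itô's formula gives

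$$
dH=\gamma(a^2\mathcal I-\mathcal D)\,dt+d\mathcal M,\tag{S2}
$$

where the martingale $\mathcal M$ has quadratic variation $2\gamma a^2\mathcal S\,dt$. With $\lambda=2/\|\mathbf v\|^2$ and $v_q=\langle\omega e_q\rangle/|q|$,

$$
\begin{aligned}
\mathcal D&=\langle\omega f'(\omega)\rangle-2+\kappa\langle f''(\omega)|\nabla\omega|^2\rangle-\kappa\lambda\|\omega\|^2,\\
\mathcal I&=\sum_q\epsilon_q\big[\,|q|^2\langle f''(\omega)e_q^2\rangle-\lambda+\lambda^2v_q^2\,\big],\\
\mathcal S&=\sum_q\epsilon_q|q|^2\langle(f'(\omega)-\lambda\psi)e_q\rangle^2 .
\end{aligned}
$$

By (2), the laws of $\omega$ converge in $L^2$, along a subsequence, to a measure $\mu$ that is not concentrated at zero. By (4), $\mu$ is carried by unidirectional flows. The functional $H$ is bounded below; let $H_0$ be its infimum on the support of $\mu$.

On the set $\{H\le H_0+1\}$, both $\|\omega\|$ and $\lambda$ are bounded. There $\mathcal I$ and $\mathcal S$ are bounded and continuous in $L^2$, and $\mathcal D\ge c_0\kappa\|\nabla\omega\|^2-C$. In this section $C$ may depend on $a$.

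Take $0<h\le1$ and $\chi=(H_0+h-H)_+^2$. Then $\mathbb E\chi$ has a positive limit, and stationarity of $\mathbb E\chi^{3/2}$ gives

$$
\mathbb E\big(\chi\mathcal D+2a^2\sqrt\chi\,\mathcal S\big)=a^2\,\mathbb E(\chi\mathcal I).\tag{S3}
$$

Let $\mu_h$ be the probability measure proportional to $\chi\mu$. On its support $\sqrt\chi\ge\chi/h$. Letting $\gamma\to0$ in (S3) therefore yields

$$
\int\|\nabla\omega\|^2d\mu_h\le C,\qquad\int\mathcal S\,d\mu_h\le Ch .
$$

Along a sequence $h\to0$, the measures $\mu_h$ converge to a measure $\mu_0$ carried by unidirectional flows with $H=H_0$ and $\mathcal S=0$. Since all $\epsilon_q>0$, these are critical jets.

Let $\mathcal K_0$ be the set of all critical jets with $H=H_0$. On it, $\lambda=2e^{H_0-\langle f\rangle}$ and $0\le\langle f\rangle\le\langle\Omega f'(\Omega)\rangle=2$. Thus $\mathcal K_0$ is compact, and $\lambda$ varies on it by at most a factor $e^2$.

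For $\Omega\in\mathcal K_0$, integration by parts gives

$$
\big\langle f''(\omega)\big(|\nabla\omega|^2-|\nabla(\omega-\Omega)|^2\big)\big\rangle=-2\langle f'(\omega)\Omega''\rangle-\langle f''(\omega)\Omega'^2\rangle .
$$

The right side is Lipschitz in $\omega\in L^2$, and $\mathcal D(\Omega)=0$ by (6). Consequently, on $\{H\le H_0+1\}$,

$$
\mathcal D(\omega)\ge c_0\kappa\|\nabla(\omega-\Omega)\|^2-C\|\omega-\Omega\| .
$$

Insert this in (S3), taking for $\Omega$ a point of $\mathcal K_0$ nearest to $\omega$ in $L^2$. The last term disappears in the limit, since $\mu_0$ is carried by $\mathcal K_0$. With $D_0=\min_{\mathcal K_0}\|\nabla(\omega-\Omega)\|$, we obtain

$$
\limsup_{h\to0}\,\limsup_{\gamma\to0}\;c_0\kappa\,\frac{\mathbb E(\chi D_0^2)}{\mathbb E\chi}\le a^2\int\mathcal I\,d\mu_0 .\tag{S4}
$$

It remains to remove the dependence on $a$. By (S4), $\mathcal I\ge0$ somewhere on $\mathcal K_0$. A critical jet with $2n$ arches has $v_q=0$ for $|q|<n$, and $\sum v_q^2=2/\lambda$. Since $n^2\ge\lambda$,

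$$
\mathcal I\le K^2-\lambda\Big(1-2\max_{|q|^2\ge\lambda}\epsilon_q\Big).
$$

This is negative when $\lambda$ exceeds a number $\lambda_*$ that depends only on the spectrum. Hence $\mathcal K_0$ lies in the set $\mathcal K$ of critical jets with $\lambda\le e^2\lambda_*$. This set does not depend on $a$, and $\mathcal I$ is bounded on it. Since $D\le D_0$, the lemma follows from (S4) with $H_1=H_0+h$ and $h$ small. ∎

***Escape from an unstable jet (Lemma 3).*** The nonlinear term vanishes on unidirectional flows, so its $H^{-3}$ norm in the velocity equation is at most $C\|\mathbf v\|\|\mathbf w\|$. Adding damping and noise, and using (2) and (4),

$$
\mathbb E\sup_{t\le T}\|\mathbf v(t)-U_0\hat x\|_{H^{-3}}\le CT\gamma^{b/2}.
$$

Itô's formula for the enstrophy gives $\mathbb E\sup_{t\le T}\|\omega\|^2\le C$. Now (7) follows from $\|\cdot\|_4\le C\|\cdot\|_{H^{-3}}^{1/8}\|\cdot\|_{H^1}^{7/8}$.

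For the second claim we compare two solutions and follow a nearly fastest mode, as in proofs of nonlinear instability [19]. Let $\tilde{\mathbf v}$ have the same initial value as $\mathbf v$, with one $\beta_q(t)$ replaced by $\beta_q(t)+\min(t,1)$. By the Cameron–Martin formula, this shift turns an event of probability $p$ into one of probability at most $\sqrt{ep}$. Thus (7) also holds for $\tilde{\mathbf v}$ with probability tending to one, simultaneously for any fixed finite set of modes $q$. We show that, for small $\gamma$, these events are incompatible with (8).

The differences $\zeta=\tilde\omega-\omega$ and $\mathbf d=\tilde{\mathbf v}-\mathbf v$ obey

$$
\partial_t\zeta+\tilde{\mathbf v}\cdot\nabla\zeta+\mathbf d\cdot\nabla\omega=-\gamma(1-\kappa\nabla^2)\zeta+j(t)e_q,\tag{S5}
$$

where $j=a|q|\sqrt{2\gamma\epsilon_q}$ for $t\le1$ and $j=0$ afterwards. Put $N=\|\zeta\|_{4/3}$, so that $\|\mathbf d\|_4+\|\nabla\mathbf d\|_{4/3}\le CN$.

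Test (S5) against $\varphi=F(y)e^{-ikx}$, and compare both velocities with a fixed profile $U$. Integration by parts gives

$$
\frac{d}{dt}\langle\zeta\varphi\rangle=-ik\langle\zeta\,\mathcal L_U\varphi\rangle+j\langle e_q\varphi\rangle+r,\tag{S6}
$$

$$
\mathcal L_U=U+(k^2-\partial_y^2)^{-1}U'',\qquad|r|\le C\big(\|\mathbf v-U\hat x\|_4+\|\tilde{\mathbf v}-U\hat x\|_4+\gamma\big)N\|\varphi\|_{C^2}.
$$

The first term on the right of (S6) is absent for $k=0$. The eigenfunctions of $\mathcal L_U$ with nonreal eigenvalue $c$ are the periodic solutions $F$ of (5).

*Upper bound.* Let $U_*$ be the velocity of $\Omega_*$ and $\sigma=\sigma(\Omega_*)$. Fix $\eta=b\sigma_0/100$, and put $\xi(t)=\|\nabla(\omega-\Omega_*)\|+\rho$.

The map $\zeta\mapsto\mathbf d$ is compact on $L^{4/3}$. Hence, for some $R$,

$$
\|\mathbf d\cdot\nabla\Omega_*\|_{4/3}\le\eta N+CN_R,\qquad N_R=\sum_{|q'|\le R}|\langle\zeta e_{q'}\rangle| .
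$$

Advection and diffusion do not increase $N$, so

$$
\dot N\le\eta N+CN_R+C\xi N+j .
$$

For each $k\ne0$, the operator $\mathcal L_{U_*}$ on $C^2$ is a compact perturbation of multiplication by a real function. Its nonreal spectrum thus consists of eigenvalues, and the spectral radius formula gives $\|e^{-ikt\mathcal L_{U_*}}\|\le Ce^{(\sigma+\eta)t}$. Duhamel's formula for (S6), applied to the finitely many modes in $N_R$, yields

$$
N_R(t)\le Z(t)\equiv C\int_0^te^{(\sigma+\eta)(t-t')}\,[\xi N+j](t')\,dt' .
$$

For $C$ large, $X=Z+\eta N/C$ therefore satisfies $\dot X\le(\sigma+2\eta+C_1\xi)X+C_1j$, where $C_1$ is independent of $a$ and $\gamma$. Choose $\theta\le\eta/2C_1$. Then (8) implies, for small $\gamma$,

$$
N(t)\le Ca\sqrt\gamma\,e^{\sigma t+3\eta T},\qquad t\le T.\tag{S7}
$$

*Lower bound.* By (8), $U_0$ is within $C\theta$ of $U_*$ in $C^1$. For small $\theta$, persistence gives $U_0$ a mode at a fixed $k$ whose growth rate $\sigma'=k\,\mathrm{Im}\,c$ satisfies $|\sigma'-\sigma|\le\eta$.

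Normalize this mode by $|F(0)|+|P(0)|=1$. By (5), $F$ is bounded in $C^2$ and lies in a compact subset of $L^2\setminus\{0\}$. Thus $|\langle e_q\varphi\rangle|$ is bounded below for some $q$ in a fixed finite set. We use the solution $\tilde{\mathbf v}$ belonging to that $q$.

With $U=U_0$, equation (S6) for $A=\langle\zeta\varphi\rangle$ becomes

$$
\dot A=-ikcA+j\langle e_q\varphi\rangle+O(\rho N).
$$

The integral $\int_0^1e^{ikct}dt$ is bounded away from zero, since $c$ stays near a fixed nonreal eigenvalue. Using (S7), we get, with $c_1>0$,

$$
|A(T)|\ge a\sqrt\gamma\,e^{\sigma'T}\big(c_1-C\rho Te^{4\eta T}\big).
$$

Here $\rho e^{4\eta T}=\gamma^{b/17-b/25}$, while $\sqrt\gamma\,e^{\sigma'T}\ge\gamma^{-0.49}$. So $|A(T)|\to\infty$. But (7) for both solutions gives $|A(T)|\le C\rho$, a contradiction. ∎

***Instability of the jet tips (Lemma 4).*** Let $\ell(\Lambda)$ be the length of the set $\{U>\Lambda\}$, and let $p_i^\pm=\lim\ell_i^\pm/\ell\in(0,1)$. For large $k$, define $\Lambda$ by $k\ell(\Lambda)=1$, so that $\Lambda\sim\sqrt{2\ln k}$. Rescale according to

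$$
y=y_i\pm Y/k,\qquad U=\Lambda+u/\Lambda,\qquad c=\Lambda+z/\Lambda .
$$

The Gaussian tail gives $\ell(\Lambda+u/\Lambda)/\ell(\Lambda)\to e^{-u}$, and this ratio is at most $e^{-u}$ for $u\ge0$. Hence $u\to-\ln(Y/p_i^\pm)$ in $L^2(0,R)$ for every $R$. Equation (5) becomes $(B^2F')'=B^2F$, where now $B=z-u$ and $P=B^2F'$.

*One flank.* Take $B=z+\ln Y$. Then $\phi=BF$ solves

$$
\phi''=\Big(1-\frac1{Y^2B}\Big)\phi .\tag{S8}
$$

For the solution with $\phi\sim e^{-Y}$ at infinity, define $G(z)=-P(0)/F(0)$. When $\mathrm{Im}\,z>0$, we may continue this solution to the ray $\arg Y=\pi/4$, on which $|B|\ge\pi/4$. This defines $G$ as a meromorphic function in a neighborhood of the closed upper half-plane.

Let $|z|\to\infty$ in that half-plane. On the part $|Y|\ge1$ of the ray, $1/(Y^2B)\to0$ in $L^1$, so $\phi'/\phi\to-1$ at $|Y|=1$. On the part $|Y|\le1$, the coefficients $(B/z)^{\pm2}$ of the system for $(F,P/z^2)$ tend to $1$ in $L^1$, by dominated convergence. It follows that

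$$
G(z)=z^2\,(1+o(1)).\tag{S9}
$$

For real $z$ there is one critical point, $Y_c=e^{-z}$. The quantity $\mathrm{Im}(\bar FP)=\mathrm{Im}(\bar\phi\phi')$ is constant on each side of it and vanishes for $Y>Y_c$. Integrating (S8) across $Y_c$ with $z\to z+i0$ gives

$$
\mathrm{Im}(\bar FP)\big|_{Y=0}=-\pi|\phi(Y_c)|^2/Y_c .
$$

If $\phi(Y_c)$ were zero, $F$ would be regular there and $\int_{Y_c}^\infty B^2(|F'|^2+|F|^2)\,dY$ would vanish, which is impossible. Thus $G$ is finite on the real axis, and $\mathrm{Im}\,G>0$ there.

*One tip.* The decaying solutions on the two flanks match when

$$
G(z-\ln p_i^+)+G(z-\ln p_i^-)=0 .\tag{S10}
$$

Follow the argument of the left side around a large half-disc. On the diameter it stays in $(0,\pi)$ and, by (S9), is near zero at both ends. On the arc it increases by approximately $2\pi$. The zeros therefore outnumber the poles by one, so (S10) has a root $z_*$ with $\mathrm{Im}\,z_*>0$.

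*The periodic problem.* Restrict $z$ to a small disc around $z_*$. Choose $R$ so large that, for all large $k$, we have $|B|\ge1$ and $|\arg B|\le\pi/8$ outside the neighborhoods $Y<R$ of the tips. This is possible because $u\le1-\ln R$ there.

On each gap between these neighborhoods, the Dirichlet problem is coercive with respect to $\int|B|^2(|F'|^2+|F|^2)\,dY$. Its solution is analytic in $z$. Comparison with a test function supported near the ends bounds this integral uniformly in $k$. The gaps become infinitely long as $k\to\infty$. Near each end, the solution therefore converges to the finite-energy solution of the limiting equation, which is the decaying one, and $P$ converges with it.

Matching at the ends of the gaps gives a square linear system for the values of $(F,P)$ at the tips. Its determinant is analytic and locally bounded in $z$. Up to a nonvanishing factor, it converges to the product over the tips of the Wronskians of the two decaying solutions. That product is not identically zero, and it vanishes at $z_*$.

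By Hurwitz's theorem, (5) has an eigenvalue with $z\to z_*$ for every large $k$. Its growth rate is $k\,\mathrm{Im}\,c\sim k\,\mathrm{Im}\,z_*/\sqrt{2\ln k}$. ∎
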